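\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kr}{\mathfrak{r}}
\newcommand{\ks}{\mathfrak{s}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
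\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Spinc}{\Spin^c}

\title{The discrete series index for arbitrary invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochs and Song proved that quantisation commutes with reduction for the discrete series index of deformed $\Spinc$-Dirac operators on proper, non-cocompact $G$-manifolds. They used metrics of product form, and asked what remains true for other complete invariant metrics. We show that the answer is governed by wave front sets. The index at an irreducible unitary representation exists if the momentum map of the deformation avoids the wave front set of that representation at infinity. Under this condition alone, we express the index at every discrete series representation in terms of reduced spaces, for arbitrary metrics and connections. No smaller cone can be used. Without a condition on the metric, the original statements are false: the index can change, multiplicities can be infinite, and the $L^2$-kernel can have a continuous part.
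\end{abstract}

\tableofcontents

\section{Introduction}

Let a connected semisimple Lie group $G$ act properly on a $\Spinc$-manifold $M$, with $M/G$ possibly noncompact. In \cite{HS3}, Hochs and Song studied the $\Spinc$-Dirac operator deformed by a multiple $fv$ of the Kirwan vector field $v$. They showed that its $L^2$-kernel is a sum of discrete series representations with finite multiplicities, and that the resulting index is given by quantisations of reduced spaces. They assumed that the metric is a product with respect to a global slice $N$, and that the momentum map $\mu$ is proper modulo $G$ and maps $N$ into the dual of a maximal compact subalgebra. They asked to what extent these results hold for all complete invariant metrics. The invariant index of \cite{Br2,HM} and the equivariant index of \cite{HS1} do not depend on the metric, so one might expect the same here.

We answer this question. The metric enters the deformation through the one-form $\theta$ dual to $v$, and this one-form has a momentum map $\Phi\colon M\to\kg^*$ of its own. If $\Phi$ avoids the wave front set of an irreducible unitary representation $\pi$ outside a cocompact set, then the index at $\pi$ exists. Our main result, Theorem \ref{thm main}, computes this index for all discrete series representations, in terms of the reduced spaces of $\mu+f\Phi$. It applies to every complete invariant metric, every invariant connection and every invariant one-form satisfying the wave front condition. Nothing is assumed about properness or the image of $\mu$.

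Two further results complete the picture. If $|\Phi_{\kp}|<|\Phi_{\kk}|$ at infinity, then the conclusions of \cite{HS3} hold with the reduced spaces of $\mu$ itself, and the multiplicity formula extends to the whole unitary dual. On the other hand, for every noncompact $G$ and each of its discrete series representations, there are metrics for which the formula of \cite{HS3} fails, and metrics for which the multiplicity is infinite. These examples show that neither the wave front set nor the inequality above can be improved.

Earlier results on quantisation and reduction for the discrete series concern cocompact actions \cite{Hochs}, or formal quantisation of Hamiltonian actions with proper momentum maps \cite{Par2}. They are proved by passing to a slice on which the momentum map takes values in $\kk^*$. In our setting there need be no such slice. We build on Braverman's estimates \cite{Br1}, the deformation of Tian and Zhang \cite{TZ}, the families of inner products of Hochs and Mathai \cite{HM}, and the work of Paradan and Vergne \cite{PV} on compact groups. The central step is a shifting trick for noncompact orbits, which is related to Paradan's realisation of $K$-types in \cite{Par1}. We prove it for very regular parameters by an estimate that is uniform in the Clifford module, and then for all parameters by the translation principle \cite{Zuck}.

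\subsection*{Overview}

The results are stated in Section \ref{sec prelim}. In Section \ref{sec coeff}, we develop index theory for deformed Dirac operators with coefficients in Harish-Chandra modules. Section \ref{sec shift} contains the shifting trick. In Section \ref{sec loc}, we localise the shifted index to the reduced spaces, and the main results are proved in Subsection \ref{sec proofs}.

\section{Preliminaries and results}\label{sec prelim}

Throughout, $G$ is a connected semisimple Lie group with finite centre. We assume that a maximal compact subgroup $K$ has the same rank as $G$, and fix a maximal torus $T<K$. Let $\kg=\kk\oplus\kp$ be the Cartan decomposition, and $q$ minus the Killing form. The equality
\[
q(X)=|X_{\kk}|^2-|X_{\kp}|^2
\]
defines a $K$-invariant Euclidean norm on $\kg$ with $\kk\perp\kp$. We use the same notation on $\kg^*$, write $\xi^*\in\kg$ for the Euclidean dual of $\xi\in\kg^*$, and identify $\kk^*$ with $\kk$. After passing to a double cover of $G$, we may assume that $K$ acts on the spin module $S_{\kp}=S_{\kp}^+\oplus S_{\kp}^-$, whose grading we fix.

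Let $\Lambda_+\subset\kt^*$ be the set of dominant weights of $K$, and $\rho_K$ half the sum of its positive roots. For $\lambda\in\Lambda_++\rho_K$, let $\pi^K_\lambda$ be the irreducible representation with highest weight $\lambda-\rho_K$. By \cite{AS,Parth}, the $L^2$-kernel of the Dirac operator on $G/K$ twisted by $\pi_\lambda^K$ is zero if $\lambda$ is singular for $G$. If $\lambda$ is regular, it is the discrete series representation $\pi_\lambda$, and lies in a single degree. We set $\varepsilon_\lambda=1$ if that degree is even, and $\varepsilon_\lambda=-1$ otherwise.

Let $M$ be a connected, even-dimensional, complete Riemannian manifold on which $G$ acts properly and isometrically. By \cite{Abels}, there is a smooth equivariant map $M\to G/K$. Its fibre $N$ over $eK$ is a \emph{slice}: we have $M=G\times_KN$ and $TM|_N=TN\oplus\kp$. An invariant metric is a \emph{product metric} if this sum is orthogonal, with the given norm on $\kp$. We do not assume that the metric has this form.

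\subsection{Deformed Dirac operators}

Fix an equivariant $\Spinc$-structure on $M$, with spinor bundle $\cS$ and determinant line bundle $L$. Let $\nabla^L$ be any invariant Hermitian connection on $L$, and $D$ the associated Dirac operator. We use the signs of \cite{HS1,HS}. So $X^M_m=\frac{d}{dt}\big|_{t=0}\exp(-tX)m$, and the momentum map $\mu\colon M\to\kg^*$ is defined by $2i\mu_X=\cL_X-\nabla^L_{X^M}$.

Let $\theta$ be an invariant real one-form on $M$. Its momentum map $\Phi\colon M\to\kg^*$ is given by
\[
\Phi_X=\theta(X^M).
\]
For a nonnegative function $f\in C^\infty(M)^G$, set
\[
D_{f\theta}=D-ifc(\theta),\qquad \mu_f=\mu+f\Phi .
\]
These are the Dirac operator and the momentum map of the connection $\nabla^L-2if\theta$. Given a continuous invariant function $\psi\geq1$, we call $f$ \emph{$\psi$-admissible} if
\[
f^2\geq\psi\,(1+f+|df|)
\]
outside a cocompact set. Such functions always exist \cite{Br2,HM}.

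The \emph{Kirwan vector field} $v$ is the invariant vector field with $v_n=2(\mu(n)^*)^M_n$ for $n\in N$. The operator studied in \cite{HS3} is $D_{f\theta}$, with $\theta=v^\flat$.

\subsection{The index at a representation}

Let $\pi$ be an irreducible unitary representation of $G$. The invariant, transversally $L^2$ sections of $\cS\otimes\pi^*$ form the Hilbert space
\[
\cH_\pi=\bigl(L^2(\cS|_N)\otimes\pi^*\bigr)^K.
\]
Here $N$ carries the density $dn$ for which $dg\,dn$ induces the Riemannian density on $M$. The operator $D_{f\theta}$ induces a self-adjoint operator $D^\pi_{f\theta}$ on $\cH_\pi$; see Lemma \ref{lem basic}. The Plancherel theorem gives
\begin{equation}\label{eq Planch}
\ker_{L^2}(D_{f\theta})=\int^\oplus_{\hat G}\pi\otimes\ker(D^\pi_{f\theta})\,d\pi .
\end{equation}

\begin{definition}
The operator $D_{f\theta}$ is \emph{$\pi$-Fredholm} if $D^\pi_{f\theta}$ is Fredholm. Then $\ind_\pi(D_{f\theta})$ is the graded dimension of $\ker(D^\pi_{f\theta})$.
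\end{definition}

By \eqref{eq Planch}, the integers $\ind_{\pi_\lambda}(D_{f\theta})$ are the coefficients of the discrete series index of \cite{HS3}. For trivial $\pi$, we obtain the invariant index.

Let $\WF(\pi)\subset\kg^*$ be the wave front set of $\pi$. It is a closed invariant cone of nilpotent elements \cite{Howe}. By Theorem 1.4 in \cite{Howe}, every $\xi\notin\WF(\pi)$ has a neighbourhood $\cU$ such that, for all $\varphi\in C_c^\infty(\kg)$ supported near $0$,
\begin{equation}\label{eq WF}
\sup_{\zeta\in\cU}\Bigl\|\int_\kg\varphi(X)e^{-it\zeta(X)}\pi(\exp X)\,dX\Bigr\|=O(t^{-\infty})\quad\text{as }t\to\infty .
\end{equation}

\begin{theorem}[Existence of the index]\label{thm Fred}
Suppose $\Phi^{-1}(\WF(\pi))$ is cocompact. Then there is a function $\psi$ such that $D_{f\theta}$ is $\pi$-Fredholm for all $\psi$-admissible $f$. The index does not depend on $f$ or $\nabla^L$, nor on the metric if $\theta$ is kept fixed. One function $\psi$ can be used for countably many such representations.
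\end{theorem}

Note that $v^\flat$ does not stay fixed when the metric changes.

\subsection{Quantisation commutes with reduction for the discrete series}

For a relatively open face $\sigma$ of the positive Weyl chamber of $K$, let $K_\sigma$ be the stabiliser of its points, and $\rho_\sigma$ half the sum of the positive roots of $K_\sigma$. Let $\kg^M$ be the generic infinitesimal stabiliser of the action by $G$ on $M$. For $\lambda\in\Lambda_++\rho_K$, set
\[
\cA(\lambda)=\bigl\{\lambda-\rho_\sigma\,;\ \lambda-\rho_\sigma\in\sigma\text{ and }[\kk_\sigma,\kk_\sigma]\text{ is conjugate to }[\kg^M,\kg^M]\bigr\}.
\]
If $\kg^M$ is Abelian, then $\cA(\lambda)=\{\lambda\}$.

\begin{lemma}\label{lem slice}
Let $\lambda$ be regular, and $\xi=\lambda-\rho_\sigma\in\cA(\lambda)$. Then $\mu_f^{-1}(G\xi)$ has an invariant neighbourhood $G\times_{K_\sigma}\cY$, such that $\ks=[\kk_\sigma,\kk_\sigma]$ acts trivially on $\cY$ and $\mu_f(\cY)\subset\sigma$.
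\end{lemma}

\begin{proof}
The group $G_\xi$ is connected and reductive, with maximal compact subgroup $K_\sigma$. Since $\xi$ is semisimple, its orbit has a neighbourhood $G\times_{G_\xi}\cU$ with $\cU\subset\kg_\xi^*$. By Abels' theorem, $\mu_f^{-1}(\cU)=G_\xi\times_{K_\sigma}\cY$. For $y\in\cY$, the algebra $\kg_y\subset\kk_\sigma$ contains a conjugate of $\ks$, and hence $\ks$ itself. So $\mu_f(y)$ commutes with $\xi$ and with $\rho_\sigma\in\ks$, and hence with $\lambda$. It therefore lies in $\kt^*$. Being fixed by $\ks$, it lies in the span of $\sigma$. Now shrink $\cY$ around $\mu_f^{-1}(\xi)$.
\end{proof}

The germ of $\cY$ is canonical, as it is the fixed point set of $\ks$ in $\mu_f^{-1}(\cU)$. The local slice $N'=K\times_{K_\sigma}\cY$ has a spinor bundle $\cS_{N'}$ with $\cS|_{N'}\cong\cS_{N'}\otimes S_\kp$, and momentum map $\mu_f|_{N'}$. Its reduced space at $\xi$ is
\[
M^f_\xi=\mu_f^{-1}(\xi)/G_\xi .
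\]
If this space is compact, we define $Q^{\Spinc}(M^f_\xi)\in\Z$ by applying Section 5.3 of \cite{PV} to $N'$. At a regular value, it is the index of a $\Spinc$-Dirac operator on an orbifold.

Let $W_\lambda$ be the asymptotic cone of the orbit $G\lambda$. It equals $\WF(\pi_\lambda)$; see \cite{Ross2,HHO}. We only use the inclusion $\WF(\pi_\lambda)\subset W_\lambda$, which also follows from Rossmann's character formula \cite{Ross1} and Theorem 1.8 in \cite{Howe}.

\begin{theorem}[{$[Q^{\Spinc},R]=0$} for arbitrary metrics]\label{thm main}
Let $\lambda\in\Lambda_++\rho_K$ be regular, and suppose $\Phi^{-1}(W_\lambda)$ is cocompact. Then there is a function $\psi$ such that for all $\psi$-admissible $f$, the operator $D_{f\theta}$ is $\pi_\lambda$-Fredholm, the spaces $M^f_\xi$ with $\xi\in\cA(\lambda)$ are compact, and
\[
\ind_{\pi_\lambda}(D_{f\theta})=\varepsilon_\lambda\sum_{\xi\in\cA(\lambda)}Q^{\Spinc}(M^f_\xi).
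\]
\end{theorem}

The sign $\varepsilon_\lambda$ disappears if the grading on $S_\kp$ is adapted to the chamber of $\lambda$.

\subsection{Other unitary representations}

Apart from the condition on the metric, the assumptions in \cite{HS3} are the case $\theta=v^\flat$ of the following:
\begin{equation}\label{eq HS}
\mu\text{ is $G$-proper},\qquad \mu(N)\subset\kk^*,\qquad \theta(v)>0\text{ outside a cocompact set}.
\end{equation}
Here $G$-proper means that inverse images of cocompact sets are cocompact. Under these assumptions, let $N_\xi$ be the reduced spaces of $\mu|_N$, and set
\[
m_\lambda=\sum_{\xi\in\cA(\lambda)}Q^{\Spinc}(N_\xi).
\]
For an irreducible unitary representation $\pi$, set
\[
n_\lambda(\pi)=\dim\bigl(\pi^K_\lambda\otimes(S_\kp^+-S_\kp^-)\otimes\pi^*\bigr)^K.
\]
This is the index at $\pi$ of the twisted Dirac operator on $G/K$. So $n_{\lambda'}(\pi_\lambda)=\varepsilon_\lambda\delta_{\lambda\lambda'}$. By Parthasarathy's formula for the square of that operator, $n_\lambda(\pi)\neq0$ for only finitely many $\lambda$.

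\begin{theorem}\label{thm all}
Suppose $|\Phi_\kp|<|\Phi_\kk|$ outside a cocompact set. Then there is a function $\psi$ such that for all $\psi$-admissible $f$,
\begin{enumerate}
\item[(a)] $D_{f\theta}$ is $\pi$-Fredholm for every irreducible unitary representation $\pi$;
\item[(b)] $\ker_{L^2}(D_{f\theta})$ is a direct sum of discrete series representations;
\item[(c)] if \eqref{eq HS} holds, then $\ind_\pi(D_{f\theta})=\sum_\lambda n_\lambda(\pi)m_\lambda$ for all $\pi$.
\end{enumerate}
\end{theorem}

If $\mu(N)\subset\kk^*$ and $\theta$ is dual to $v$ for a product metric, then $\Phi_\kp=0$ on $N$. So Theorem \ref{thm all} contains the multiplicity formula for the discrete series in \cite{HS3}. It also shows that this formula holds for every complete invariant metric, as long as one keeps this particular one-form. If $M/G$ is compact, the conditions on $\Phi$ in the three theorems above are vacuous.

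\subsection{Sharpness}

\begin{theorem}\label{thm sharp}
Suppose $G$ is noncompact, and let $\pi_\lambda$ be any discrete series representation. Each of the following occurs for a connected, complete manifold $M$ on which \eqref{eq HS} holds, $\theta=v^\flat$, and $v$ has no zeroes.
\begin{enumerate}
\item[(a)] The set $\Phi^{-1}(W_\lambda)$ is cocompact and $m_\lambda=0$, but $\ind_{\pi_\lambda}(D_{f\theta})\neq0$.
\item[(b)] The map $\Phi$ avoids a prescribed closed invariant cone $W'\not\supset W_\lambda$, but for every $\psi$ there is a $\psi$-admissible $f$ such that $\pi_\lambda$ has infinite multiplicity in $\ker_{L^2}(D_{f\theta})$.
\item[(c)] For $G=\SL(2,\R)$, there is a $\psi$ such that for no $\psi$-admissible $f$ is $\ker_{L^2}(D_{f\theta})$ a sum of discrete series representations.
\end{enumerate}
For any $\epsilon>0$, one can arrange that $|\Phi_\kp|\leq(1+\epsilon)|\Phi_\kk|$ on $N$.
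\end{theorem}

In (a), a product metric on the same manifold gives index zero, so the discrete series index depends on the metric. By (b), the cone in Theorem \ref{thm main} is the smallest possible one. We do not claim that the wave front condition is necessary on each individual manifold.

\section{Dirac operators with coefficients}\label{sec coeff}

The translation principle leads out of the unitary dual, so we work with a larger class of modules.

\subsection{Tame modules}

Let $\{X_a\}$ be the union of orthonormal bases of $\kk$ and $\kp$. On any $K$-module, let $\Delta=(1-\sum_{X_a\in\kk}X_a^2)^{1/2}$.

\begin{definition}
A \emph{tame module} is a $(\kg,K)$-module $V$ of finite length with a $K$-invariant inner product, such that $X+X^*$ and $X\Delta^{-1}$ are bounded for all $X\in\kg$. For $\xi\in\kg^*$, set
\[
e_V(\xi)=\inf_{\|w\|=1}\Bigl(\sum_a\|(X_a+i\xi(X_a))w\|^2\Bigr)^{1/2}.
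\]
We say that $V$ is \emph{supported on} a closed invariant cone $W\subset\kg^*$ if $\liminf_{t\to\infty}e_V(t\xi)/t>0$ for all $\xi\notin W$.
\end{definition}

The function $e_V$ is $1$-Lipschitz. Tameness and support are unaffected if the operators $X$ are changed by bounded operators. So they are preserved by tensoring with finite-dimensional representations. They also pass to a submodule $V'$ and the quotient $V''\cong V'^\perp$. Indeed, the off-diagonal block of $X$ on $V'\oplus V''$ is a block of $X+X^*$, and hence bounded.

\begin{lemma}\label{lem unitary}
Let $\pi$ be a unitary representation of finite length with an infinitesimal character. Then the module $V$ of $K$-finite vectors in $\pi^*$ is tame and supported on $\WF(\pi)$. If $c_\pi$ is the value of the Casimir element $\sum_{X_a\in\kp}X_a^2-\sum_{X_a\in\kk}X_a^2$, and $c_\pi^\pm=\max(\pm c_\pi,0)$, then
\begin{equation}\label{eq Casimir}
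2e_V(\xi)\geq|\xi_\kk|-|\xi_\kp|-\sqrt{c_\pi^+},\qquad e_V(\xi)\geq\sqrt{c_\pi^-}-|\xi| .
\end{equation}
\end{lemma}

\begin{proof}
For unit vectors $w$, we have $\sum_{X_a\in\kk}\|X_aw\|^2-\sum_{X_a\in\kp}\|X_aw\|^2=c_\pi$. This implies tameness, and \eqref{eq Casimir} follows by the triangle inequality.

Suppose $\xi\notin\WF(\pi)$, but $e_V(t_j\xi)/t_j\to0$ for a sequence $t_j\to\infty$. Then there are smooth unit vectors $w_j$ for $\pi$ with $(t_j^{-1}\pi(X)-i\xi(X))w_j\to0$ for all $X$. Integrating, we get $\pi(\exp(X/t_j))w_j-e^{i\xi(X)}w_j\to0$. Take $\cU$ and $\varphi$ as in \eqref{eq WF}, with $\varphi(0)=1$, and $\alpha\in C_c^\infty(\cU)$ with $\alpha(\xi)=1$. By \eqref{eq WF}, the operators
\[
A_t=\int_\kg\hat\alpha(X)\varphi(X/t)\pi(\exp(X/t))\,dX
\]
tend to zero in norm. But by dominated convergence and Fourier inversion, $\|A_{t_j}w_j\|$ has a positive limit. This is a contradiction.
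\end{proof}

We will also write $\pi^*$ for this module $V$.

\subsection{Basic estimates}

Let $\cE\to M$ be any graded equivariant Clifford module, with an invariant Clifford connection $\nabla$. In this section, $D$ is its Dirac operator plus any invariant, odd, self-adjoint endomorphism. Let $V$ be a tame module, and $\cH$ the $L^2$-completion of
\[
\cD=\bigl(\Gamma_c^\infty(\cE|_N)\otimes V\bigr)^K .
\]
Along $N$, an invariant first order differential operator can be written as $A=A_0+\sum_{X_a\in\kp}A_a\cL_{X_a}$, with $A_0$ a differential operator on $N$ and each $A_a$ of order zero. An element $u\in\cD$ extends to an invariant section on $M$, with values in the smooth vectors of a globalisation of $V$, and then $\cL_Xu=-Xu$. So $A$ acts on $\cD$ as
\begin{equation}\label{eq AV}
A_V=A_0-\sum_{X_a\in\kp}A_a\otimes X_a ,
\end{equation}
compatibly with compositions. Since $X_a+X_a^*$ is bounded, $(A^*)_V-(A_V)^*$ has order zero and locally bounded norm. It depends only on the principal symbol of $A$. It vanishes if $V$ is unitary, because $G$ is unimodular.

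Let $B$ be the symmetric part of $D_V$. Write $B_\theta=B-ic(\theta)$ and $\nabla^\theta=\nabla-i\theta$.

\begin{lemma}\label{lem basic}
The operator $B_\theta$ is essentially self-adjoint on $\cD$. There is a continuous function $b$ on $N$, independent of $\theta$, and of $V$ if $V$ is unitary, such that for $u\in\cD$,
\begin{equation}\label{eq Bochner}
\|B_\theta u\|^2\geq\int_N\Bigl(\tfrac12|\nabla^\theta_Vu|^2-b\,(1+|d\theta|)|u|^2\Bigr)dn .
\end{equation}
Multiplication by any $\chi\in C_c^\infty(N)^K$ is compact from the domain of $B_\theta$ to $\cH$.
\end{lemma}

\begin{proof}
Apply the Lichnerowicz formula for $\nabla^\theta$ to $u$, and take the inner product with $u$. Integration by parts produces the locally bounded errors described above. They are absorbed by the Cauchy--Schwarz inequality, which gives \eqref{eq Bochner}. Next, $\mu^\cE_X=\cL_X-\nabla_{X^M}$ is an endomorphism of $\cE$, and
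\begin{equation}\label{eq orbit}
\nabla^\theta_{X^M}u=-(X+i\Phi_X+\mu^\cE_X)u .
\end{equation}
So \eqref{eq Bochner}, applied to $\chi u$, bounds $\Delta\chi u$ and the first derivatives of $\chi u$ along $N$ by the graph norm of $u$. Here $\Delta$ acts on $V$. As $\Delta^{-1}$ is compact, the last claim follows from Rellich's lemma.

Let $u$ be in the domain of $B_\theta^*$. By completeness, we can approximate it in the graph norm by compactly supported sections, so suppose it has compact support. Consider the finite rank operators $P_r=\max(0,1-\Delta/r)$ on $V$. Each $X_a$ and $X_a^*$ is a finite sum of operators that shift highest weights of $K$-types by a fixed amount and are dominated by $\Delta$. Hence their commutators with $P_r$ are uniformly bounded and tend to zero strongly. So $P_ru\to u$ in the graph norm. Finally, $P_ru$ is a section of a bundle of finite rank, and the tangential part of $D$ is elliptic on $N$. So $P_ru$ lies in the first Sobolev space, and can be approximated by elements of $\cD$.
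\end{proof}

The lemma remains true if a locally bounded symmetric operator of order zero is added to $B$.

Now suppose $V$ is supported on $W$, and set
\[
Z=N\cap\Phi^{-1}(W).
\]
Near each point of $N\setminus Z$, the Lipschitz property gives a bound $e_V(t\Phi(n))\geq\epsilon t-C$ for all $t\geq0$. We combine this with \eqref{eq Bochner} and \eqref{eq orbit} for $f\theta$. After enlarging $b$, we obtain a continuous function $a\geq0$, positive outside $Z$, such that for all nonnegative invariant $f$,
\begin{equation}\label{eq main est}
\|B_{f\theta}u\|^2\geq\int_N\bigl(af^2-b(1+f+|df|)\bigr)|u|^2\,dn .
\end{equation}

\subsection{A local index}

The following stability property is standard. We include a proof because our families are not always norm-continuous.

\begin{lemma}\label{lem htp}
Let $B_s$, for $s\in[0,1]$, be odd, essentially self-adjoint operators on $\cD$, with $s\mapsto B_su$ continuous for all $u\in\cD$. Suppose that
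\[
\|u\|\leq C\|B_su\|+\|\chi u\|
\]
for a constant $C$ and a bounded operator $\chi$, and that $\{\chi u;\ \|u\|+\|B_su\|\leq1\text{ for some }s\}$ is precompact. Then the operators $B_s$ are Fredholm, with the same index.
\end{lemma}

\begin{proof}
The Fredholm property follows from the estimate. Fix $s_0$, and choose $\epsilon<1/(2C)$ such that $[-\epsilon,\epsilon]$ contains no nonzero point of the spectrum of $B_{s_0}$. Let $P_s$ be the spectral projection of $B_s$ for this interval. By strong resolvent convergence, $P_s\to P_{s_0}$ strongly as $s\to s_0$. So $P_s$ is injective on $\ker B_{s_0}$ for $s$ near $s_0$.

It also maps this kernel onto the image of $P_s$. Otherwise, there are $s_j\to s_0$ and unit vectors $u_j=P_{s_j}u_j$ orthogonal to $\ker B_{s_0}$. These tend to zero weakly, so $\chi u_j\to0$, contradicting the estimate. Since the index of $B_s$ is the graded rank of $P_s$, it is locally constant.
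\end{proof}

By Lemma \ref{lem basic} and a cutoff argument, this applies to smooth families of operators $B_\theta$ that are uniformly bounded below on sections supported outside a fixed compact set.

We call $\theta$ \emph{coercive} if there is a $\delta>0$ such that
\[
\|B_{t\theta}u\|^2\geq\delta t\|u\|^2
\]
for all $t\geq1$ and all $u\in\cD$ supported outside a fixed compact set.

\begin{proposition}\label{prop local}
Suppose $V$ is supported on $W$ and $Z$ is compact.
\begin{enumerate}
\item[(a)] There is a $\psi$ such that $f\theta$ is coercive for all $\psi$-admissible $f$.
\item[(b)] If $f\geq0$ and $f\theta$ is coercive, then $B_{f\theta}$ is Fredholm. Its index $I(\cE,\theta,V)$ does not depend on $f$, the metric, the connection or the zeroth order part of $D$. It is unchanged by deformations of $\theta$ during which $Z$ stays in a compact set, and by restriction to an invariant neighbourhood of $Z$ with a complete metric.
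\item[(c)] The index does not depend on the inner product on $V$, among those for which $V$ is tame and supported on $W$. It is unchanged by bounded changes of the action of $\kg$, and is additive in exact sequences of modules. For finite-dimensional representations $F$ of $G$, we have $I(\cE,\theta,F\otimes V)=I(\cE\otimes F,\theta,V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), take $\psi\geq2(b+1)/a$ outside a compact neighbourhood of $Z$, and use \eqref{eq main est}.

For (b), we first use an excision argument in the spirit of \cite{GL}. Consider two sets of data, possibly on different manifolds, that agree on a neighbourhood $\cU$ of $Z$, apart from the functions $f$. By Lemma \ref{lem htp}, we may change these functions on compact sets and multiply them by any $t\geq1$. So we may assume that they equal $1$ on $\cU$, and are positive on as large a compact set as we wish. Let $B_1$ and $B_2$ be the two operators $B_{tf\theta}$. Choose $\chi\in C_c^\infty(\cU)^K$ equal to $1$ near $Z$, and set $\kappa=\sup|d\chi|$. By \eqref{eq main est}, coercivity and a partition of unity, $\|B_ju\|\geq r\|u\|$ for $u$ supported in $\supp(1-\chi)$, where $r\to\infty$ as $t\to\infty$. Reverse the grading on the second Hilbert space, and consider the odd operators
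\[
\mathbf B=\begin{pmatrix}B_1&0\\0&-B_2\end{pmatrix},\qquad J=\begin{pmatrix}0&\chi\\\chi&0\end{pmatrix}.
\]
Then $\|\mathbf BJ+J\mathbf B\|\leq\kappa$ and $(r-\kappa)\|u\|\leq\|\mathbf Bu\|+r\|Ju\|$. Hence, for large $t$,
\[
\|(\mathbf B+rJ)u\|^2\geq\bigl(\tfrac12(r-\kappa)^2-r\kappa\bigr)\|u\|^2 ,
\]
and $\mathbf B+rJ$ is invertible. As $J$ is relatively compact, $B_1$ and $B_2$ have the same index.

In a smooth family of metrics, connections, endomorphisms and one-forms, we identify the Hilbert spaces by pointwise isometries. The functions $a$ and $b$, and hence $f$, can be chosen uniformly, so Lemma \ref{lem htp} applies. This proves (b).

The same argument applies to a linear path between operators whose difference has order zero and is locally bounded. This proves all claims in (c) except the first. For that one, let $h_0$ and $h_1$ be two inner products, and $h_s=(1-s)h_0+sh_1$. The inequalities expressing tameness and support are linear in the inner product, so they hold for $h_s$ uniformly in $s$. Identify $(V,h_s)$ with $(V,h_0)$ by the positive isometry on each $K$-isotypical component. These components are finite-dimensional, so the resulting operators are strongly continuous on $\cD$. The identifications commute with $\Delta$, so all estimates are uniform, and Lemma \ref{lem htp} applies again.
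\end{proof}

In particular, $I(\cE,\theta,V)$ is defined on incomplete manifolds too. It is additive over the open and closed parts of $Z$, and zero if $Z$ is empty.

\subsection{Trivial coefficients}\label{sec trivial}

If $V=\C$, we take $W=\{0\}$ and omit $V$ from the notation. The construction of the index then works on $G\times_KN$ for any unimodular Lie group $G$ and compact subgroup $K$, with $\kp$ an invariant complement to $\kk$. For a product metric, $\cE|_N$ is a Clifford module for $TN\oplus\kp$, and $B$ is a Dirac operator on $N$ up to an endomorphism. Also, $\theta|_N$ is a section of $T^*N\oplus\kp^*$, with second component $\Phi_\kp$. So $I(\cE,\theta)$ depends only on the $K$-equivariant data $(N,\kp,\cE|_N,\theta|_N)$, and not on the Lie bracket of $\kg$.

\begin{lemma}\label{lem Bott}
Let $\kq$ be a Euclidean $K$-module, with coordinate $x$. The data
\[
\bigl(N\times\kq,\ \kp\oplus\kq,\ \cE|_N\otimes\textstyle\bigwedge\kq_\C,\ \theta|_N\oplus x\bigr)
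\]
have index $\pm I(\cE,\theta)$. The sign depends only on the grading on the spin module $\bigwedge\kq_\C$ of $\kq\oplus\kq$.
\end{lemma}

\begin{proof}
Deform $\theta\oplus x$ to $f\theta\oplus x$, with $f$ positive and admissible. The operator for $t(f\theta\oplus x)$ is the graded tensor sum of $B_{tf\theta}$ and $d+d^*+t(x\wedge{}+\iota_x)$. The square of the latter operator is a harmonic oscillator, bounded below by both $0$ and $t^2|x|^2-t\dim\kq$. Together with \eqref{eq main est}, this shows that $f\theta\oplus x$ is coercive. The kernel of the oscillator is spanned by a $K$-invariant Gaussian, and the claim follows.
\end{proof}

An equivariant map $\beta\colon M\to\kg$ is \emph{taming} if the vector field $\beta^M_m=\beta(m)^M_m$ has a cocompact set of zeroes. For $\theta=(\beta^M)^\flat$ we have $\langle\Phi,\beta\rangle=|\beta^M|^2$, so $Z$ is the set of zeroes of $\beta^M$ in $N$. We write $I(\cE,\beta)=I(\cE,\theta)$. This does not depend on the metric. For compact groups, it is the invariant part of Braverman's index \cite{Br1}.

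\section{The shifting trick}\label{sec shift}

In this section, $\lambda$ is regular, $W=W_\lambda$, and $Z$ is compact. Let $\kc\subset\kt^*$ be the open Weyl chamber for $G$ that contains $\lambda$, and $\nu\in\kc$ the sum of the corresponding positive roots. The set $G\kc$ is open in $\kg^*$.

\subsection{Elliptic orbits}

\begin{lemma}\label{lem orbits}
For compact sets $\Gamma\subset G\kc$, the action map $G\times\Gamma\to\kg^*$ is proper. For all $\nu'\in\kc$ and $g\in G$, we have $\dist(g\nu',G\lambda)\leq|\nu'-\lambda|$.
\end{lemma}

\begin{proof}
For $X\in\kp$, we have
\[
|\exp(X)\nu'|^2=(\cosh(2\ad X)\nu',\nu')\geq2|[X,\nu']|^2 .
\]
Since $\ad\nu'$ is invertible on $\kp$, the first claim follows. Let $\ell\colon G\kc\to\kc$ be the map $g\nu'\mapsto\nu'$. The transpose of its derivative at $g\nu'$ sends $H\in\kt$ to $\Ad(g)H$, and $|\Ad(g)H|^2\geq q(H)=|H|^2$. So lifting a path orthogonally to the fibres of $\ell$ does not increase its length. The segment from $\nu'$ to $\lambda$ can be lifted in full, because its inverse image is closed in $\kg^*$.
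\end{proof}

Write $O=G/T$. Let $\cS_\lambda\to O$ be the equivariant spinor bundle with determinant line bundle $G\times_T\C_{-2\lambda}$. Its momentum map is $gT\mapsto-g\lambda$. For $k\geq0$, let $\cS_{\lambda+k\nu}$ be its twist by $G\times_T\C_{-k\nu}$. An invariant complex structure and Hermitian metric on $O$ define a Dolbeault--Dirac operator $D_O$ on $\cS_{\lambda+k\nu}$. It differs from the $\Spinc$-Dirac operator by an endomorphism that does not depend on $k$. By Schmid's theorem \cite{Schmid}, for large $k$,
\begin{equation}\label{eq Schmid}
\ker_{L^2}(D_O)=\pi^*_{\lambda+k\nu},
\end{equation}
in a degree independent of $k$. We choose the grading so that this degree is even.

For $n\notin Z$, the distance from $t\Phi(n)$ to $G\lambda$ grows linearly in $t$, locally uniformly in $n$. Admissible functions satisfy $f\geq\psi$ at infinity. So we can enlarge the function $\psi$ in Proposition \ref{prop local} in such a way that for all $\psi$-admissible $f$, and all $n$ outside a compact subset of $N$,
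\begin{equation}\label{eq far}
\dist(t\Phi(n),G\lambda)>2\bigl(|\mu(n)|+|\lambda|+|\nu|\bigr)\quad\text{for all }t\geq f(n).
\end{equation}
Fix such an $f$. The manifold $M\times O$ has the slice $N\times O$, and we define equivariant maps on $M\times O$ by their values there.

\begin{proposition}\label{prop shift}
The map $\beta(n,gT)=(\mu_f(n)-g\lambda)^*$ is taming, and
\[
I(\cS,\theta,\pi_\lambda^*)=I(\cS\boxtimes\cS_\lambda,\beta).
\]
\end{proposition}

We will use the following observation twice. If $X$ is in the infinitesimal stabiliser of $(n,gT)$, then $X\in\kk$ and $\Ad(g)^{-1}X\in\kt$. Therefore,
\begin{equation}\label{eq stab}
\Phi_X(n)=0,\qquad|\Ad(g)^{-1}X|^2=q(X)=|X|^2 .
\end{equation}

\subsection{Very regular parameters}

Let $N_1\subset N$ be an invariant, relatively compact open set that contains $Z$ and the exceptional compact set in \eqref{eq far}. Choose a compact invariant domain with smooth boundary whose interior contains $\overline{N_1}$. Attach a cylinder to its boundary to obtain a manifold $\hat N$, and set $\hat M=G\times_K\hat N$. (If $N$ is compact, take $\hat N=N_1=N$.) We pull $\theta$ back along a retraction that is the identity on $N_1$ and the projection to the boundary on the cylinder. Then $\Phi(\hat N\setminus N_1)$ is a compact subset of $\kg^*\setminus W$. All metrics, bundles and connections are taken to be translation-invariant on the cylinder. By Proposition \ref{prop local}, passing to $\hat M$ does not change the indices.

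\begin{lemma}\label{lem large}
There is a $k_0$ with the following property. For all $k\geq k_0$, all equivariant Clifford modules $\cE\to\hat M$, and all $R$ large enough in terms of $k$ and $\cE$, the map $\beta_R(n,gT)=(R\Phi(n)-g\nu)^*$ is taming, its vector field has no zeroes over $\hat N\setminus N_1$, and
\[
I(\cE,\theta,\pi^*_{\lambda+k\nu})=I(\cE\boxtimes\cS_{\lambda+k\nu},\beta_R).
\]
\end{lemma}

It is essential that $k_0$ does not depend on $\cE$.

\begin{proof}
Multiply the metric on $\hat M$ by $R^2$, with $R\geq1$, and let $Y$ be the Riemannian product $\hat M\times O$. Write $|X|_m=|\Ad(g)^{-1}X|$ if $m\in g\hat N$, and $|X|_o=|\Ad(g)^{-1}X|$ if $o=gT$. At a point $y=(m,o)$ with $o=gT$, set
\[
\|X\|_y^2=R^2|X|_m^2+|X|_o^2,\qquad\Psi(y)=R\Phi(m)-g\nu .
\]
Let $\gamma(y)\in\kg$ be dual to $\Psi(y)$ for $\|\cdot\|_y$, and set $\eta=(\gamma^Y)^\flat$.

The letter $C$ denotes constants independent of $R$, $k$, $\cE$ and the parameter $t$ below. By invariance under $G\times G$ and under translations along the cylinder, we have for all fixed $X\in\kg$,
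\[
|X^Y|+|d(X^Y)^\flat|+|\Psi_X|+|d\Psi_X|\leq C\|X\|_y,\qquad\bigl|d\|X\|_y^2\bigr|\leq C\|X\|_y^2 .
\]
It follows that $\|\gamma\|_y+\|d\gamma\|_y\leq C$, and hence $|\eta|+|d\eta|\leq C$.

\emph{Step 1: $\gamma$ is bounded below at infinity.} Choose $\delta>0$ such that the closed $\delta$-ball around $\nu$ lies in $G\kc$, and $\Phi(\hat N\setminus N_1)$ has distance at least $2\delta$ to $W$. At $y=(n,gT)$, we can write $\Psi=R\alpha+g\alpha'$ with $|\alpha|^2+|\alpha'|^2=\|\gamma\|_y^2$. Thus
\[
R(\Phi(n)-\alpha)=g(\nu+\alpha').
\]
Suppose $\|\gamma\|_y\leq\delta$. By Lemma \ref{lem orbits}, the right hand side has bounded distance to $G\lambda$. For large $R$, this forces $n\in N_1$. Then $g$ lies in a compact set, by the same lemma. So the set $\Gamma_R=\{y\in\hat N\times O;\ \|\gamma\|_y\leq\delta\}$ is compact, and contained in $N_1\times O$.

\emph{Step 2: $\gamma$ is homotopic to $\beta_R$.} For $s\in[0,1]$, let $\gamma_s$ be dual to $\Psi$ for the norm $\|X\|_s^2=R^2|X|_m^2+s|X|_o^2$. Suppose $X=\gamma_s(y)$ stabilises $y$. By \eqref{eq stab},
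\[
\|X\|_s^2=\Psi_X(y)\leq|\nu|\,|X|_m\leq|\nu|\,\|X\|_s/R .
\]
Hence $\|\gamma\|_y\leq\|X\|_s\leq|\nu|/R$. So for large $R$, all zeroes of $\gamma_s^Y$ in the slice lie in $\Gamma_R$. Write $\cF=\cE\boxtimes\cS_{\lambda+k\nu}$. Since $\gamma_0=R^{-2}\beta_R$, we get $I(\cF,\beta_R)=I(\cF,\eta)$.

\emph{Step 3: removing the deformation.} Give $\cF$ the product $\nabla$ of the connection $\nabla^\cE-ikR\theta$ and the spinor connection on $O$. Then
\[
|\cL_X-\nabla_{X^Y}-ik\Psi_X|\leq C\|X\|_y ,
\]
and the curvature term in the Lichnerowicz formula is at most $Ck$. The contributions of $\cE$ to these two bounds are $O(R^{-1}\|X\|_y)$ and $O(R^{-2})$, so $C$ is indeed independent of $\cE$ once $R$ is large. For $t\geq0$, consider the operator
\[
B_t=R^{-1}D_{kR\theta}\mathbin{\hat\otimes}1+1\mathbin{\hat\otimes}D_O-itc(\eta)
\]
on invariant sections $u$ of $\cF$, where $D_{kR\theta}$ is defined by the unscaled metric. With $\nabla^t=\nabla-it\eta$, the Lichnerowicz formula gives
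\[
\|B_tu\|^2\geq\tfrac12\|\nabla^tu\|^2-C(k+t)\|u\|^2 .
\]
Evaluate $\nabla^tu$ on $\gamma^Y$. Since $\cL_Xu=0$, we find that outside $\Gamma_R$, for large $k$,
\[
|\eta|\,|\nabla^tu|\geq\bigl(k\|\gamma\|_y^2+t|\eta|^2-C\bigr)|u|\geq\bigl(\tfrac12k\delta^2+t|\eta|^2\bigr)|u| .
\]
Squaring and using $0<|\eta|\leq C$, we get $|\nabla^tu|^2\geq C^{-1}k(k+t)|u|^2$ there. So there is a $k_0$, independent of $\cE$ and $R$, such that
\[
\|B_tu\|^2\geq(k+t)\|u\|^2
\]
for all $k\geq k_0$, $t\geq0$, and $u$ supported outside $\Gamma_R$. Thus $\eta$ is coercive, and by Lemma \ref{lem htp}, $I(\cF,\eta)$ is the index of $B_0$.

\emph{Step 4: the kernel of $B_0$.} The operator $B_0$ acts on
\[
\bigl(L^2(\cE|_{\hat N})\otimes L^2(\cS_{\lambda+k\nu})\bigr)^K .
\]
Its first term is given by \eqref{eq AV}, with $\kg$ acting by Lie derivatives on $O$. Its two terms are symmetric and anticommute on compactly supported smooth sections, which form a core. So an element of $\ker B_0$ is annihilated by both terms. By \eqref{eq Schmid}, it lies in the kernel of the operator $B_{kR\theta}$ with coefficients in $\pi^*_{\lambda+k\nu}$. Conversely, an element of that kernel is a weak $L^2$-solution of $B_0u=0$, and hence lies in $\ker B_0$.

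Finally, the functions $a$ and $b$ in \eqref{eq main est} can be taken translation-invariant on the cylinder. So $kR\theta$ is coercive for large $R$, and the index of $B_0$ is $I(\cE,\theta,\pi^*_{\lambda+k\nu})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop shift}}

We use coherent continuation of the discrete series \cite{Zuck,KV}. There is an additive map $\Theta$ from the group ring of the root lattice of $G$ to the Grothendieck group of $(\kg,K)$-modules of finite length, such that $\Theta(e^\alpha)=\pi_{\lambda+\alpha}$ if $\lambda+\alpha\in\kc$, and $\Theta(F|_T\cdot x)=F\otimes\Theta(x)$ for finite-dimensional representations $F$ of the adjoint group.

Fix $k\geq k_0$. Consider the polynomial $\prod_w(1-xe^{-kw\nu})$, where $w$ runs over the Weyl group of $\kg_\C$. It has constant term $1$, its coefficients are Weyl-invariant, and it vanishes at $x=e^{k\nu}$. So there are finitely many virtual finite-dimensional representations $F_j$ with
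\begin{equation}\label{eq one}
1=\sum_{j\geq1}F_j|_T\,e^{jk\nu}.
\end{equation}
Applying $\Theta$ gives $\pi_\lambda=\sum_jF_j\otimes\pi_{\lambda+jk\nu}$. By Lemma \ref{lem orbits}, all orbits through $\kc$ have asymptotic cone $W$. So the modules $F_j^*\otimes\pi^*_{\lambda+jk\nu}$, and their composition factors, are tame and supported on $W$. Proposition \ref{prop local}(c) and Lemma \ref{lem large} now give, for large $R$,
\[
\begin{split}
I(\cS,\theta,\pi_\lambda^*)&=\sum_jI(\cS\otimes F_j^*,\theta,\pi^*_{\lambda+jk\nu})\\
&=\sum_jI\bigl(\cS\boxtimes(F_j^*\otimes\cS_{\lambda+jk\nu}),\beta_R\bigr)=I(\cS\boxtimes\cS_\lambda,\beta_R).
\end{split}
\]
In the last step, we read the dual of \eqref{eq one} as an identity of equivariant vector bundles on $O$.

It remains to deform $\beta_R$ to $\beta$. Let $s\in[0,1]$, $t\geq f(n)$, and let $\nu'$ lie on the segment from $\lambda$ to $\nu$. Suppose
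\[
X=\bigl(s\mu(n)+t\Phi(n)-g\nu'\bigr)^*
\]
stabilises $(n,gT)$. Then \eqref{eq stab} gives $|X|\leq|\mu(n)|+|\nu'|$. By Lemma \ref{lem orbits},
\[
\dist(t\Phi(n),G\lambda)\leq2|\mu(n)|+|\nu'|+|\nu'-\lambda| .
\]
So $n$ lies in the exceptional compact set in \eqref{eq far}. If $t$ is bounded, then so is $g\nu'$, and $g$ lies in a compact set. This shows that $\beta$ is taming. For $R\geq\sup_{N_1}f$, it also shows that along the linear path from $\beta_R$ to $\beta$, the zeroes in $N_1\times O$ stay in a compact subset. The claim follows from Proposition \ref{prop local}(b).
\hfill$\square$

\section{Localisation}\label{sec loc}

\subsection{Compact groups}

Let $U$ be a compact connected Lie group, with an invariant inner product on $\ku$. Let $Y'$ be an even-dimensional equivariant $\Spinc$-manifold, and $\beta$ the dual of a momentum map on it. Let $Z'$ be an invariant, compact, open and closed part of the set of zeroes of $\beta^{Y'}$. Its \emph{contribution} is the index of Subsection \ref{sec trivial} on a small neighbourhood of $Z'$. By Theorem 5.5 in \cite{Br1}, this is the invariant part of the localised index used in \cite{PV}.

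At a zero $y$, and for a real vector space $E$ on which $\beta(y)$ acts, let $\tau(E)$ be a quarter of the sum of the absolute values of the eigenvalues of $\beta(y)$ on $E_\C$. Set
\[
d(y)=|\beta(y)|^2+\tau(T_yY')-2\tau(\ku).
\]

\begin{theorem}[Paradan--Vergne]\label{thm PV}
\leavevmode
\begin{enumerate}
\item[(a)] The function $d$ is locally constant. If $d>0$ on $Z'$, then $Z'$ contributes zero.
\item[(b)] Let $\xi\in\cA(\lambda)$, let $N'=K\times_{K_\sigma}\cY$ be as in Lemma \ref{lem slice}, and suppose $M^f_\xi$ is compact. Take $U=K$ and $Y'=N'\times(K\lambda)^-$, with momentum map $\mu_f(n)-k\lambda$. Then the part of $\{d=0\}$ over $\mu_f^{-1}(K\xi)$ contributes $Q^{\Spinc}(M^f_\xi)$.
\end{enumerate}
\end{theorem}

See Lemma 4.16 and Proposition 4.17 in \cite{PV} for (a), and Sections 4.5 and 5 of that paper for (b). The manifolds there are compact, but the proofs involve only a neighbourhood of the compact set in question. The results are used in this local form in \cite{HS}.

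\subsection{Localisation to reduced spaces}

We return to the setting of Proposition \ref{prop shift}, and write $Y=M\times O$.

\begin{proposition}\label{prop loc}
The spaces $M^f_\xi$ with $\xi\in\cA(\lambda)$ are compact, and
\[
I(\cS\boxtimes\cS_\lambda,\beta)=\varepsilon\sum_{\xi\in\cA(\lambda)}Q^{\Spinc}(M^f_\xi),
\]
for a sign $\varepsilon$ that depends only on $G$ and $\lambda$.
\end{proposition}

\begin{proof}
Stabilisers of points in $N\times O$ lie in $K$, and on $\kk$ the Euclidean form equals $q$. So $(m,gT)$ is a zero of $\beta^Y$ if and only if it is stabilised by the $q$-dual of $\mu_f(m)-g\lambda$, and then $\beta$ equals that dual. Let $\xi=\lambda-\rho_\sigma\in\cA(\lambda)$. If $m\in\cY$ and $\mu_f(m)=\xi$, then $(m,eT)$ is such a zero, since $\rho_\sigma$ fixes $\cY$. As $\beta$ is taming, $M^f_\xi$ is compact.

Equivariant maps to $G/K$ can be glued by interpolating along geodesics. So after changing the slice over a cocompact set, we may assume that $N$ agrees with $N'$ near each of the disjoint sets $\mu_f^{-1}(G\xi)$. This preserves \eqref{eq far}. It also preserves the left hand side, by Proposition \ref{prop shift}.

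\emph{Step 1: passing to a compact group.} Embed $K$ diagonally into $U=K\times\SO(\kp\oplus\R)$. Choose an invariant inner product on $\ku$ that restricts to the given one on $\kk$. This is possible if we take it small enough on the second factor. Then $\ku=\kk\oplus\kp\oplus\kq$ as Euclidean $K$-modules, for some $\kq$. The manifold
\[
Y'=U\times_K(N\times O\times\kq)
\]
has the spinor bundle induced by $(\cS|_N\boxtimes\cS_\lambda)\otimes\bigwedge\kq_\C$. When we extend the connection on the determinant line bundle from the slice to $Y'$, we can prescribe the components of the momentum map in $\kp^*\oplus\kq^*$ freely. We choose them so that the momentum map on the slice is $\mu_f(n)-g\lambda+x$.

The resulting one-form on $Y'$ differs from the one in Lemma \ref{lem Bott} by a term that vanishes for $x=0$, which can be deformed away. So corresponding parts of the zero sets in $Y$ and $Y'$ have the same contributions, up to sign. Since $T_yY'=T_yY\oplus\kq\oplus\kq$, the function $d$ for $Y'$ is
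\[
d(y)=q(\beta)+\tau(T_yY)-2\tau(\kg)=q(\beta)-\tau(\kg_m)+\tau(E_m).
\]
Here $y=(m,o)$, and $E_m$ is the normal space to the orbit $Gm$. This expression is $G$-invariant.

\emph{Step 2: the zeroes of $d$.} We follow the argument of Paradan and Vergne for compact groups. We may take $y=(m,eT)$. Then $\beta\in\kt$, and $\xi=\mu_f(m)=\lambda+\beta$ lies in $\kt^*$. The centraliser of $\beta$ in $\kg_\xi$ centralises $\lambda$, so it is $\kt$. Hence the base point is the only point of $G_\xi/K_\xi$ fixed by $\beta$. The compact group $G_m<G_\xi$ has a fixed point in this space, and $\beta\in\kg_m$. Therefore $G_m<K_\xi$.

Let $\rho_\xi$ be half the sum of the positive roots of $K_\xi$. As $\lambda-\rho_\xi$ is dominant for $K_\xi$,
\[
d(y)\geq|\beta|^2-\tau(\kk_\xi)=|\lambda-\xi|^2-(\lambda-\xi,\rho_\xi)\geq|\lambda-\xi-\rho_\xi|^2\geq0 .
\]
Suppose $d(y)=0$. Then $\xi=\lambda-\rho_\xi$. So $\lambda$ takes the value $1$ on the simple coroots of $K_\xi$, which are therefore simple for $K$. The other simple roots pair nonpositively with $\rho_\xi$. It follows that $\xi$ is dominant, so $\xi=\lambda-\rho_\sigma\in\sigma$ for a face $\sigma$.

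Furthermore, $\beta=-\rho_\sigma$ acts trivially on $\kk_\sigma/\kg_m$ and on $E_m$. It is a regular element of $\ks=[\kk_\sigma,\kk_\sigma]$. So $\ks\subset\kg_m\subset\kk_\sigma$, and $\ks$ acts trivially on $E_m$. By the slice theorem, $[\kg^M,\kg^M]$ is conjugate to $\ks$. Thus $\xi\in\cA(\lambda)$. By Theorem \ref{thm PV}(a), only the parts of $\{d=0\}$ over these points $\xi$ contribute.

\emph{Step 3: the contributions.} On $N'\times O$, the $\kp$-component of $\beta$ is $x=-(g\lambda)_\kp^*$. It vanishes exactly on $N'\times K/T$, and does so transversally. So we can identify a neighbourhood of $K/T$ in $O$ with a neighbourhood of the zero section in $K/T\times\kp$, with fibre coordinate $x$. There, we deform away the other terms in $(\beta^Y)^\flat$ that vanish for $x=0$. This does not change the set $Z$.

We obtain the data that Lemma \ref{lem Bott}, with $\kq=\kp$, associates to the $K$-manifold $N'\times(K\lambda)^-$. Indeed, $\cS|_{N'}$ and $\cS_\lambda|_{K/T}$ each contain one factor $S_\kp$, and $S_\kp\otimes S_\kp\cong\bigwedge\kp_\C$ up to grading. The resulting sign $\varepsilon$ depends only on $G$ and $\lambda$. Since $T_yY=T_y(N'\times K/T)\oplus\kp\oplus\kp$, the function $d$ for this $K$-manifold agrees with ours. Theorem \ref{thm PV}(b) finishes the proof.
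\end{proof}

\subsection{Proofs of the results}\label{sec proofs}

Theorem \ref{thm Fred} follows from Lemma \ref{lem unitary} and Proposition \ref{prop local}. For countably many representations, choose a function $\psi$ that dominates each of the corresponding functions outside a cocompact set.

\begin{proof}[Proof of Theorem \ref{thm all}]
Use the first inequality in \eqref{eq Casimir} in the derivation of \eqref{eq main est}. This gives
\begin{equation}\label{eq uniform}
\|D^\pi_{f\theta}u\|^2\geq\int_N\bigl(af^2-b(1+c_\pi^++f+|df|)\bigr)|u|^2\,dn ,
\end{equation}
where $a$ and $b$ do not depend on $\pi$, and $a>0$ outside a compact set. We may assume that $b\geq1+\sum_a|A_a|^2$, with $A_a$ as in \eqref{eq AV} for $A=D$. Choose $\psi$ such that $a\psi/b\to\infty$ at infinity. Then $f\theta$ is coercive for all $\pi$, which proves (a).

If $c_\pi\leq0$, the integrand in \eqref{eq Bochner} for $f\theta$ is at least $|u|^2$ outside a compact set independent of $\pi$. By the second inequality in \eqref{eq Casimir}, the same holds on that compact set if $c_\pi$ is negative enough. Then $D^\pi_{f\theta}$ is invertible.

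The continuous part of the Plancherel measure is carried by countably many series $\pi_z$ of induced representations, with $z\in\R^l$ and $l>0$, and is absolutely continuous in $z$. In the compact picture, $\pi_z(X)-\pi_0(X)$ is bounded and linear in $z$. By \eqref{eq uniform} and the choice of $\psi$, the difference $D^{\pi_z}_{f\theta}-D^{\pi_0}_{f\theta}$ has relative bound zero. So we have an affine family of Fredholm operators with a common domain. They are invertible for large $|z|$, because $c_{\pi_z}\to-\infty$. By analytic Fredholm theory, they are invertible for almost all $z$. Now (b) follows from \eqref{eq Planch}.

For (c), first scale the component $\Phi_\kp$ of $\theta|_N$ to zero, and deform the metric to a product metric. Then deform $\theta$ linearly to $v^\flat$. Since $\theta(v)>0$, the inequality $|\Phi_\kp|<|\Phi_\kk|$ holds at infinity throughout. So the index is unchanged. After a change of the zeroth order term, \eqref{eq AV} shows that $D^\pi_{f\theta}$ is the graded tensor sum of the deformed Dirac operator $D^N_{fv}$ on $N$ and Parthasarathy's operator $D_\pi$ on $S_\kp\otimes\pi^*$. Its kernel is then
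\[
\bigl(\ker_{L^2}(D^N_{fv})\otimes\ker D_\pi\bigr)^K .
\]
The space $\ker D_\pi$ is finite-dimensional, and its class in $R(K)$ is $(S_\kp^+-S_\kp^-)\otimes\pi^*$. By the main result of \cite{HS}, the multiplicity of $\pi^K_\lambda$ in Braverman's index of $D^N_{fv}$ is $m_\lambda$. This proves (c).
\end{proof}

\begin{remark}
The change of the zeroth order term is needed even for product metrics. The curvature of the fibration $M\to G/K$ contributes an endomorphism to $D$ (see \cite{KvS}), which does not appear in Proposition 3.1 of \cite{HS3}. We have not used that proposition.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm main}]
Propositions \ref{prop shift} and \ref{prop loc} give the claim with a sign $\varepsilon$ that does not depend on $M$. To find it, take $M=G\times_KK\lambda$ and $\theta=0$. The sum over $\cA(\lambda)$ is $1$, and the index is $\varepsilon_\lambda$ by Theorem \ref{thm all}(c). So $\varepsilon=\varepsilon_\lambda$.
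\end{proof}

In the examples below, $D^\pi_{f\theta}$ is a Dirac operator coupled to a noncompact analogue of the Dirac family of Freed, Hopkins and Teleman \cite{FHT}. The volumes that appear are of the kind used by Harris \cite{Harris} to describe wave front cycles.

\begin{proof}[Proof of Theorem \ref{thm sharp}]
The orbit $G\lambda$ is unbounded, so $W_\lambda\neq\{0\}$. Let $W'\ni0$ be a closed invariant cone not containing $W_\lambda$. Choose $\xi_0\in W_\lambda\setminus W'$ whose orbit has maximal dimension. As there are finitely many nilpotent orbits, $G\xi_0$ is open in $W_\lambda$. Since $q(\xi_0)=0$, the element $H=(\xi_0)_\kk$ is nonzero.

Let $\kr$ be a complement to $\kg_{\xi_0}$ in $\kg$, and $\Sigma$ an open ball around $\xi_0$ in the affine space $\xi_0+\kr^\perp\subset\kg^*$. Take it so small that $\overline\Sigma\cap W_\lambda=\{\xi_0\}$ and $\overline\Sigma\cap W'=\emptyset$, and such that for all $\zeta\in\overline\Sigma$,
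\[
\zeta(H)>0,\qquad|\zeta_\kp|\leq(1+\epsilon)|\zeta_\kk|,\qquad\zeta([\cdot,\cdot])\text{ is nondegenerate on }\kr .
\]

Let $M=G\times\Sigma$, with slice $N=K\times\Sigma$. It is even-dimensional, and has an invariant $\Spin$-structure. Let $\theta$ be the invariant one-form that vanishes on $T\Sigma$ and has $\Phi(g,\zeta)=g\zeta$. Choose a connection on the trivial bundle $L$ with
\[
\mu(g,\zeta)=h(\zeta)\,gH,
\]
where $h>|\lambda|/|H|$ is a proper function on $\Sigma$. Then $\mu$ is $G$-proper, $\mu(N)\subset\kk^*$, and $\theta(v)=2h\,\zeta(H)>0$ everywhere. The action is free and $\mu$ avoids $G\lambda$, so $m_\lambda=0$. Let $\mathbf g_G$ be a left-invariant positive semidefinite form on $G$ with kernel $\R H$, and $\mathbf g_\Sigma$ a complete metric on $\Sigma$. Then
\[
\frac{\theta\otimes\theta}{\theta(v)}+\mathbf g_G+\mathbf g_\Sigma
\]
is a complete invariant metric on $M$ for which $v^\flat=\theta$.

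\emph{Part (a).} The set $\Phi^{-1}(W_\lambda)=G\times\{\xi_0\}$ is cocompact. By Theorem \ref{thm Fred}, we may compute the index with the trivial connection on $L$, for which $\mu=0$. Let $\Sigma'\subset\Sigma$ be a smaller ball around $\xi_0$. For all large $t$, the set
\[
\Sigma_t=\{\zeta\in\Sigma;\ t\zeta\in G\lambda\}
\]
lies in $\Sigma'$, and is compact. It is nonempty for arbitrarily large $t$, because $\xi_0\in W_\lambda$ and $G\Sigma$ is a neighbourhood of $\xi_0$. Fix such a $t$, and an admissible function $f\geq t$ that equals $t$ on $\Sigma'$. Then $\lambda$ is a regular value of $\mu_f$, and $M^f_\lambda=\Sigma_t$.

For $\zeta\in\Sigma_t$, we have
\[
\kg^*=T_\zeta\Sigma\oplus\kr\zeta,\qquad T_\zeta(G\zeta)=T_\zeta\Sigma_t\oplus\kr\zeta ,
\]
and the second sum is symplectically orthogonal. So the symplectic form $\omega$ on $G\lambda$ pulls back to a symplectic form on $\Sigma_t$. The spaces $\kr\zeta$ form a symplectic vector bundle over the connected set $\Sigma$. Hence the symplectic orientation of $\Sigma_t$ agrees, up to one overall sign, with its orientation as a reduced space, which is induced by those of $\Sigma$ and of the normal bundle to $G\lambda$. That normal bundle is trivial, so $\Sigma_t$ is stably parallelisable and $\hat A(\Sigma_t)=1$. The determinant line bundle of the reduced space is the pullback of $G\times_T\C_{\pm2\lambda}$. Theorem \ref{thm main} and the Atiyah--Singer theorem give
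\[
\ind_{\pi_\lambda}(D_{f\theta})=\pm\int_{\Sigma_t}e^{\omega/2\pi}\neq0 .
\]

\emph{Part (b).} Apply the construction to the group $G\times\SU(2)$, the point $(\xi_0,0)$ and the cone $W'\times\mathfrak{su}(2)^*$. For each irreducible representation $\pi'$ of $\SU(2)$, the orbit of the discrete series representation $\pi_\lambda\boxtimes\pi'$ has asymptotic cone $W_\lambda\times\{0\}$. So the computation in part (a) applies to all of them. By the last statement in Theorem \ref{thm Fred}, they all occur in $\ker_{L^2}(D_{f\theta})$ if $f$ is invariant under $G\times\SU(2)$ and admissible for a large enough function.

Now regard $M$ as a $G$-manifold. The vector field $v$ is unchanged, \eqref{eq HS} still holds, and $\Phi$ avoids $W'$. Any $G$-invariant $\psi$ is dominated by an $\SU(2)$-invariant one, so $f$ can be taken $\psi$-admissible. The multiplicity of $\pi_\lambda$ is infinite.

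\emph{Part (c).} Let $\pi_\lambda$ and $\pi_{-\lambda}$ be the discrete series representations of $\SL(2,\R)$ with the infinitesimal character of the trivial representation. Use the manifold of part (a), with $W'=W_{-\lambda}$. Then $\Sigma$ meets the nilpotent cone $W_\lambda\cup W_{-\lambda}$ only in $\xi_0$.

The spherical principal series modules $V_z$, for $z\in\C$, differ from the irreducible unitary module $V_0$ by bounded operators. So they are tame and supported on the nilpotent cone, and $I(\cS,\theta,V_z)$ does not depend on $z$. For one value of $z$, the composition factors are $\C$, $\pi_\lambda^*$ and $\pi_{-\lambda}^*$. The first and the last are supported on $W'$, so their indices vanish. Hence $I(\cS,\theta,V_z)\neq0$ for all $z$, by part (a). The estimate \eqref{eq main est} is uniform for $|z|\leq1$, so one function $\psi$ works for all these $z$. Thus $\ker(D^\pi_{f\theta})\neq0$ for a set of principal series representations $\pi$ of positive Plancherel measure, and the claim follows from \eqref{eq Planch}.
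\end{proof}

\end{document}
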